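\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Root}{\mathit{Root}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:}\ }{\hfill$\square$\par\medskip}

\title{A short proof that the dual cyclohedron\\ is a Kantorovich-Rubinstein polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jevti\'c, Jeli\'c and \v Zivaljevi\'c proved that the polar dual of the
cyclohedron $W_n$ is affinely isomorphic to the Kantorovich-Rubinstein
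polytope of an explicit strict quasi-metric, and that its boundary complex
triangulates the boundary of the type A root polytope. We give a short,
self-contained proof of both theorems. It combines the expansion of a
function along its level sets with one inequality (Lemma~\ref{lem:min}),
whose equality case singles out the faces of the cyclohedron. The argument
also gives a formula for the inverse of the triangulating map and a range of
$\epsilon$ for which $d-\epsilon d^2$, where $d$ is the clock quasi-metric,
is of cyclohedral type.
\end{abstract}

\section{Introduction}

A distance function $\rho$ on a finite set is encoded by its
\emph{Kantorovich-Rubinstein polytope} $\KR(\rho)$, the convex hull of the
vectors $(e_i-e_j)/\rho(i,j)$. Vershik \cite{v} proposed to classify finite
metric spaces by the combinatorics of these polytopes, and Gordon and Petrov
\cite{gp} found that all generic metrics on $n$ points give the same
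$f$-vector.

\medskip
This is also the $f$-vector of the dual $W_n^\circ$ of the cyclohedron.
Jevti\'c, Jeli\'c and \v Zivaljevi\'c \cite{jjz} explained the coincidence by
two theorems. Our purpose is to prove both of them more simply.

\medskip
The first (Theorem~\ref{thm:A} below, \cite[Theorem~14]{jjz}) says that a
natural map $\phi_n$ carries the boundary complex of $W_n^\circ$ onto a
triangulation of the boundary of the root polytope $\Root_n$. Such a
triangulation was obtained earlier by Ehrenborg, Hetyei and Readdy
\cite{ehr}. Ceballos, Padrol and Sarmiento \cite{cps} studied closely related
triangulations of products of two simplices.

\medskip
The second (Theorem~\ref{thm:B} below, \cite[Theorem~31 and
Proposition~34]{jjz}) identifies $W_n^\circ$, up to an affine isomorphism,
with $\KR(\rho)$ for an explicit quasi-metric $\rho$ whose triangle
inequalities are strict. The underlying fact, that the facet normals of $W_n$
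form a root system of type A, is also proved by Hatanaka \cite{h}. Early,
K\"uhne and Monin \cite[Theorem~6.5]{ekm} recover it from a general study of
Minkowski sums of alcoved polytopes.

\medskip
Our proof has two ingredients. One is known: a function on a graph is a sum of
indicator functions of the components of its level sets. This is the
\emph{nested expansion} of Zelevinsky \cite[Theorem~5.1]{z}, and we include
its proof. The other is a lower bound for the minimum of a sum of indicator
functions on a connected set (Lemma~\ref{lem:min}). Its equality case gives
the uniqueness of the expansion, the faces of $W_n^\circ$, and the strict
triangle inequality. Each of the two theorems then takes a few lines. No
result about cyclohedra, nestohedra or triangulations is assumed.

\medskip
The proof occupies Sections~\ref{sec:cyclo}--\ref{sec:II}. It is compared
with the earlier ones in Section~\ref{sec:other}, and two by-products are
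recorded in Section~\ref{sec:concl}.

\section{Preliminaries}

Throughout, $n\geqslant 2$ and the elements of $[n]=\{1,\dots,n\}$ are read
modulo $n$. Vectors in $\R^n$ are regarded as functions on $[n]$, so real
numbers may stand for constant vectors. We write $\chi_F=\sum_{k\in F}e_k$
for the indicator function of $F\subset[n]$, and $\bar g$ for the mean value
of $g\in\R^n$. All boundaries and polar duals are taken inside the hyperplane
$H_0=\{g\in\R^n\mid \bar g=0\}$.

\subsection{Kantorovich-Rubinstein polytopes and root polytopes}

\begin{defin}
A \emph{quasi-metric} on $[n]$ is a function $\rho$ with $\rho(i,i)=0$,
$\rho(i,j)>0$ for $i\neq j$, and $\rho(i,k)\leqslant\rho(i,j)+\rho(j,k)$. It
is \emph{strict} if the last inequality is strict whenever $i,j,k$ are
distinct. We put
\[
\KR(\rho)=\Conv\Big\{\frac{e_i-e_j}{\rho(i,j)}\ \Big|\ i\neq j\Big\},
\qquad
\Root_n=\Conv\{e_i-e_j\mid i\neq j\}.
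\]
\end{defin}

\subsection{Two facts from convexity}

The support function of a polytope $P$ is $u\mapsto\max_{y\in P}\langle
u,y\rangle$, and $P^\circ$ is the set where this function is at most $1$. We
use two textbook facts. Support functions add under Minkowski sums. Every
point in the relative interior of $\Conv\{p_1,\dots,p_m\}$ is a convex
combination of $p_1,\dots,p_m$ with all coefficients positive.

\section{Arcs and the cyclohedron $W_n$}\label{sec:cyclo}

\subsection{Admissible families of arcs}

Let $C_n$ be the graph on $[n]$ with the edges $\{k,k+1\}$, and let $\cC$ be
the family of its non-empty connected vertex sets. It consists of $[n]$ and
the $n(n-1)$ \emph{arcs}
\[
[i,j)=\{i,i+1,\dots,j-1\},\qquad i\neq j .
\]
The letters $I,J$ always denote arcs, and $F$ denotes a member of $\cC$.

\begin{defin}\label{def:adm}
A family of arcs is \emph{admissible} if any two of its members are nested or
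have a disconnected union. A \emph{weighting} $\lambda$ assigns a number
$\lambda_I\geqslant0$ to each arc $I$. It is \emph{admissible} if its support
$\{I\mid\lambda_I>0\}$ is.
\end{defin}

These are the admissible families of \cite{jjz}, that is, the tubings of
$C_n$ \cite{cd}. Note that
\begin{equation}\label{eq:consec}
\text{no admissible family contains both $[i,j)$ and $[j,k)$.}
\end{equation}
Indeed, $j-1$ lies only in the first arc and $j$ only in the second, so the
arcs are not nested and their union is connected.

\medskip
To an arc $I$ we attach the vector $u_I=|I|/n-\chi_I\in H_0$. To a weighting
$\lambda$ we attach
\[
g_\lambda=\sum_I\lambda_I\chi_I
\qquad\text{and}\qquad
u_\lambda=\sum_I\lambda_Iu_I=\bar g_\lambda-g_\lambda .
\]

\begin{lemma}\label{lem:min}
For every weighting $\lambda$ and every $F\in\cC$,
\begin{equation}\label{eq:min}
\min_F g_\lambda\ \geqslant\ \sum_{I\supseteq F}\lambda_I .
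\end{equation}
Equality holds for all $F\in\cC$ if and only if $\lambda$ is admissible.
\end{lemma}

\begin{pf}
The arcs containing $F$ contribute the right-hand side to every value of
$g_\lambda$ on $F$. So \eqref{eq:min} holds, and it is strict exactly when
$F$ is covered by those arcs of the support which do not contain $F$.

If $\lambda$ is not admissible, its support has two non-nested arcs $I,J$
with connected union, and $F=I\cup J$ is covered in this way. Now let
$\lambda$ be admissible and suppose that some $F$ is covered in this way. The
maximal arcs of the cover have pairwise disconnected unions, so they are
disjoint and no edge joins two of them. Being connected, $F$ lies in one of
them, which is a contradiction.
\end{pf}

\begin{lemma}[cf.\ {\cite[Theorem~5.1]{z}}]\label{lem:exp}
Every $u\in H_0$ equals $u_\lambda$ for exactly one admissible weighting
$\lambda$.
\end{lemma}

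\begin{pf}
Put $g=\max u-u$, so that $\min g=0$ and $u=\bar g-g$. For $t\geqslant0$ the
set $\{g>t\}$ is not all of $[n]$, so its connected components are arcs. Let
$\lambda_I$ be the length of the set of $t\geqslant0$ for which $I$ is a
component of $\{g>t\}$ (Figure~\ref{fig}). A vertex $k$ lies in exactly one
component if $t<g(k)$, and in none otherwise. Hence $g=g_\lambda$ and
$u=u_\lambda$. Let $I$ and $J$ be components at levels $s\leqslant t$. Then
$I\cup J\subset\{g>s\}$, so either $I\cup J$ is disconnected or $J\subset I$.
Thus $\lambda$ is admissible.

Conversely, let $u=u_\lambda$ for some admissible $\lambda$. Equality in
\eqref{eq:min} for $F=[n]$ says that $\min g_\lambda=0$, so $g_\lambda=g$.
Equality for $F=J$ says that $\lambda_J=\min_Jg-\sum_{I\supsetneq
J}\lambda_I$. This determines the weights one after another, starting with
the longest arcs.
\end{pf}

\begin{figure}[htb]
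\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.7]
\draw[fill=gray!15] (1,0) rectangle (4,1); \node at (2.5,0.5) {$[1,4)$};
\draw[fill=gray!15] (5,0) rectangle (6,1); \node at (5.5,0.5) {$[5,6)$};
\draw[fill=gray!15] (1,1) rectangle (2,3); \node at (1.5,2)   {$[1,2)$};
\draw[fill=gray!15] (3,1) rectangle (4,2); \node at (3.5,1.5) {$[3,4)$};
\draw[thick] (1,0) -- (7,0);
\foreach \k in {1,...,6} \node[below] at (\k+0.5,0) {$\k$};
\end{tikzpicture}
\caption{The function $g=(3,1,2,0,1,0)$ cut into arcs. The height of a block
is the weight of its arc.}
\label{fig}
\end{figure}

\subsection{Faces of the dual cyclohedron}

As in \cite{jjz}, the \emph{cyclohedron} $W_n$ is taken in its standard
realization \cite{p,fs}, the Minkowski sum of the simplices
$\Delta_F=\Conv\{e_k\mid k\in F\}$ over $F\in\cC$. We translate it into $H_0$
by a constant vector. Its support function on $H_0$ is then
\[
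h(u)=\sum_{F\in\cC}\max_F u,
\qquad\text{and}\qquad
W_n^\circ=\{u\in H_0\mid h(u)\leqslant1\}.
\]

The family $\cC$ has $n^2-n+1$ members, and an arc $I$ contains
$\binom{|I|+1}{2}$ of them. Put
\begin{equation}\label{eq:rho}
\rho_I=\frac{n^2-n+1}{n}\,|I|-\binom{|I|+1}{2}.
\end{equation}
This number is positive, because $(|I|+1)/2\leqslant n/2\leqslant n-1$. By
Lemma~\ref{lem:min},
\[
\max_Fu_\lambda=\bar g_\lambda-\min_Fg_\lambda
\leqslant\sum_I\lambda_I\frac{|I|}{n}-\sum_{I\supseteq F}\lambda_I .
\]
Summing over $F\in\cC$ we obtain the key inequality
\begin{equation}\label{eq:key}
h(u_\lambda)\leqslant\sum_I\lambda_I\rho_I,
\quad\text{with equality if and only if $\lambda$ is admissible.}
\end{equation}
In particular $h(u_I)=\rho_I$. Let $w_I=u_I/\rho_I$.

\begin{prop}\label{prop:faces}
\leavevmode
\begin{enumerate}
\item[{\rm(a)}] $W_n^\circ$ is the convex hull of the points $w_I$. A convex
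combination $\sum t_Iw_I$ lies in $\partial W_n^\circ$ if and only if the
weighting $t$ is admissible. Each point of $\partial W_n^\circ$ is such a
combination in exactly one way.
\item[{\rm(b)}] The non-empty proper faces of $W_n^\circ$ are simplices.
Their vertex sets are exactly the sets $\{w_I\mid I\in\cT\}$, where $\cT$ is
a non-empty admissible family.
\end{enumerate}
\end{prop}

\begin{pf}
(a) By Lemma~\ref{lem:exp} and \eqref{eq:key}, $h(u)>0$ for $u\neq0$. So
$W_n^\circ$ is a convex body with boundary $\{h=1\}$. Substitute
$t_I=\lambda_I\rho_I$. Then \eqref{eq:key} says that $h(\sum
t_Iw_I)\leqslant\sum t_I$, with equality exactly for admissible $t$.
Lemma~\ref{lem:exp} says that each $u\in H_0$ equals $\sum t_Iw_I$ for
exactly one admissible $t$. These two statements give (a), since a convex
body is the convex hull of its boundary.

(b) Let $G$ be a non-empty proper face and $\cT(G)=\{I\mid w_I\in G\}$, so
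that $G=\Conv\{w_I\mid I\in\cT(G)\}$. Each relative interior point of $G$ is
a convex combination with support $\cT(G)$. By (a), $\cT(G)$ is admissible,
and the uniqueness in (a) makes $G$ a simplex with the vertices $w_I$,
$I\in\cT(G)$. Conversely, let $\cT$ be non-empty and admissible. The
barycenter of $\{w_I\mid I\in\cT\}$ is a boundary point, so it lies in the
relative interior of a proper face $G$. Uniqueness gives $\cT=\cT(G)$.
\end{pf}

Part (b) is the familiar description of the faces of the cyclohedron
\cite{cd,fs,p}, with the usual labels: $w_I$ is dual to the facet of $W_n$ on
which $\sum_{k\in I}y_k$ is minimal.

\subsection{From arcs to roots}

Define $(Du)(k)=u(k-1)-u(k)$. The operator $D$ maps $\R^n$ into $H_0$ and its
kernel consists of the constants, so it is a linear automorphism of $H_0$.
For $I=[i,j)$ we have
\begin{equation}\label{eq:D}
r_I:=Du_I=-D\chi_I=e_i-e_j .
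\end{equation}

\begin{defin}
The \emph{canonical map} $\phi_n:\partial W_n^\circ\to H_0$ of \cite{jjz}
sends each vertex $w_I$ to the root $r_I$ and is affine on each face.
\end{defin}

\section{The triangulation of the root polytope}\label{sec:I}

\begin{theorem}\label{thm:A}
The canonical map is a piecewise linear homeomorphism of $\partial W_n^\circ$
onto $\partial\Root_n$. It is a bijection between the vertex sets of the two
polytopes, and every proper face of $\Root_n$ is triangulated by images of
faces of $W_n^\circ$.
\end{theorem}

\begin{pf}
Apply $D$ to Lemma~\ref{lem:exp}: every $x\in H_0$ equals $\sum\lambda_Ir_I$
for exactly one admissible $\lambda$. By \eqref{eq:consec}, no coordinate of
this sum receives both a positive and a negative contribution. Therefore
\begin{equation}\label{eq:l1}
\|x\|_1=2\sum_I\lambda_I .
\end{equation}
So the admissible convex combinations of roots are exactly the points of the
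sphere $S=\{x\in H_0\mid\|x\|_1=2\}$, and each point of $S$ arises once. In
particular $\Root_n$ contains $S$. As all roots lie on $S$, the polytope
$\Root_n$ is the ball bounded by $S$.

By Proposition~\ref{prop:faces}(a), $\phi_n:\sum t_Iw_I\mapsto\sum t_Ir_I$ is
thus a bijection from $\partial W_n^\circ$ to $S=\partial\Root_n$. It is
affine on each simplex of a finite complex, so it is a piecewise linear
homeomorphism. The roots are distinct and have the same Euclidean length, so
all of them are vertices of $\Root_n$. Finally, if a convex combination $\sum
t_Ir_I$ lies in a face of $\Root_n$, then so does every $r_I$ with $t_I>0$.
Hence each proper face is the union of the image simplices that it contains.
\end{pf}

\section{The quasi-metric of the cyclohedron}\label{sec:II}

Let $d(i,j)\in\{0,\dots,n-1\}$ be the residue of $j-i$ modulo $n$. This is
the \emph{clock quasi-metric} of \cite{jjz}. For $i\neq j$ it is the size of
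the arc $[i,j)$.

\begin{theorem}\label{thm:B}
The function
\[
\rho(i,j)=\frac{n^2-n+1}{n}\,d(i,j)-\frac{d(i,j)\,(d(i,j)+1)}{2}
\]
is a strict quasi-metric on $[n]$, and the linear isomorphism $D$ maps
$W_n^\circ$ onto $\KR(\rho)$.
\end{theorem}

\begin{pf}
We have $\rho(i,i)=0$, and $\rho(i,j)=\rho_{[i,j)}>0$ for $i\neq j$. By
\eqref{eq:D}, $Dw_{[i,j)}=(e_i-e_j)/\rho(i,j)$. Hence
$D(W_n^\circ)=\KR(\rho)$ by Proposition~\ref{prop:faces}(a).

The triangle inequality is trivial if two of $i,j,k$ coincide. If they are
distinct, then $u_{[i,k)}=u_{[i,j)}+u_{[j,k)}$, since $D$ maps both sides to
$e_i-e_k$. The weighting on the right is not admissible, by
\eqref{eq:consec}. So \eqref{eq:key} gives
\[
\rho(i,k)=h(u_{[i,k)})<\rho(i,j)+\rho(j,k).
\]
\end{pf}

\section{Comparison with earlier proofs}\label{sec:other}

In \cite{jjz} the injectivity of $\phi_n$ is proved by an induction that
collapses edges of the cycle and splits into several cases. Surjectivity
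comes from a degree argument. In \cite{ehr} one shows that all pulling
triangulations of $\partial\Root_n$ are flag, and then compares minimal
non-faces for a suitable pulling order. Here both steps reduce to
Lemma~\ref{lem:exp} and the identity \eqref{eq:l1}. The description of
$\Root_n$ as a section of an $\ell^1$-ball, which we recovered on the way, is
well known; see \cite[Section~2.2]{ehr}.

\medskip
The proof of Theorem~\ref{thm:B} in \cite{jjz} is separate from that of
Theorem~\ref{thm:A}. It quotes the inequality description of nestohedra
\cite{fs,p}, and passes through irredundant bases of building sets and the
polar dual of a zonotope. One could instead combine the root system of
\cite{h} with the construction of nested polytopes in \cite{z}. That
construction verifies a convexity inequality across each wall of the fan,
using a description of the walls obtained by induction on links. Inequality
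\eqref{eq:key} makes both routes unnecessary, since it compares the
admissible expansion of a vector with all its other expansions at once.

\section{Concluding remarks}\label{sec:concl}

\subsection{The inverse of the canonical map}

Let $x\in\partial\Root_n$ and $g(k)=x_1+\dots+x_k$. Then $D(\bar g-g)=x$, so
$g$ differs by a constant from the function sliced in Lemma~\ref{lem:exp}.
The arc $I=[i,j)$ is a component of $\{g>t\}$ exactly when
$\max\{g(i-1),g(j)\}\leqslant t<\min_Ig$. Consequently
$\phi_n^{-1}(x)=\sum\lambda_Iw_I$, where
\[
\lambda_{[i,j)}=\max\Big\{0,\ \min_{[i,j)}g-\max\{g(i-1),g(j)\}\Big\}.
\]

\begin{exam}
The partial sums of $x=(3,-2,1,-2,1,-1)$ form the function in
Figure~\ref{fig}. The four blocks give
\[
x=(e_1-e_4)+2(e_1-e_2)+(e_3-e_4)+(e_5-e_6).
\]
So $x/5$ is a relative interior point of the tetrahedron of the triangulation
of $\partial\Root_6$ labelled by $\{[1,4),[1,2),[3,4),[5,6)\}$.
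\end{exam}

\subsection{The quasi-metrics $d-\epsilon d^2$}

The referee of \cite{jjz} suggested that $d-\epsilon d^2$ should be of
cyclohedral type for small $\epsilon>0$ (see \cite[Remark~36]{jjz}). Our
proof covers this case as well.

\begin{prop}
If $0<\epsilon<1/(2n-3)$, then $\rho_\epsilon=d-\epsilon d^2$ is a strict
quasi-metric, and $\KR(\rho_\epsilon)$ is combinatorially isomorphic to
$W_n^\circ$.
\end{prop}

\begin{pf}
Replace $W_n$ by $\sum c_F\Delta_F$, with the positive coefficients
$c_I=2\epsilon$ for arcs and $c_{[n]}=n(1-(2n-3)\epsilon)$. Their sum is
$n(1+\epsilon)$. Multiplying \eqref{eq:min} by $c_F$ before summing, we
obtain \eqref{eq:key} for the new support function, with the same equality
case and with
\[
\rho_I=(1+\epsilon)|I|-2\epsilon\binom{|I|+1}{2}=|I|-\epsilon|I|^2>0 .
\]
The proofs of Proposition~\ref{prop:faces} and Theorem~\ref{thm:B} use only
\eqref{eq:key} and the positivity of the numbers $\rho_I$, so they apply
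unchanged.
\end{pf}

\end{document}
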